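\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\mathrm{d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Y{\mathcal{Y}}
\def\mm{\mathbf{m}}
\def\ee{\mathbf{e}}
\def\gen{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Dir{\mathrm{Dir}}
\def\Var{\mathrm{Var}}

\title{\bf Smoothing and efficient estimation for densely sampled Fleming--Viot diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Fleming--Viot diffusion with infinitely many types from which individuals are sampled at rate $n$ over a fixed time interval, and determine, as $n\to\infty$, how much these data reveal about the population and its parameters. The filtering and smoothing distributions, known to be mixtures with exponentially many components, are shown to merge in total variation, on every finite partition, with a single Dirichlet process built from exponentially discounted observations. Its total mass is of order $\sqrt n$, and smoothing doubles it. We then prove local asymptotic normality for the effective population size and the mutation rate, with explicit information. The optimal rates are $n^{1/4}(\log n)^{1/2}$ and $n^{1/4}$ respectively, whereas in a sample taken at one time the two parameters are confounded and their information grows only logarithmically. Explicit estimators, computable in linear time, attain both bounds with the sharp constants.
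\end{abstract}

\section{Introduction and summary of results}

\subsection{Problem statement}

We ask how much can be learnt about a population evolving as a Fleming--Viot (FV) diffusion from individuals sampled at many different times. This hidden Markov model has an exact solution. \citet{PRS16} showed that the law of the current state given past data is a finite mixture of laws of Dirichlet processes, and \citet{ALR23} proved the same for the smoothing distribution, which also conditions on future data. The number of components is exponential in the number of observed types, so that in practice the mixtures are pruned or simulated \citep{ADR24}. Moreover, the formulae leave open the two statistical questions that motivate smoothing: by how much do future data improve the estimate of a state, and how accurately can the parameters be estimated? We answer both when the collection times become dense.

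From a sample taken at a single time, only the ratio of the mutation rate to the rate of genetic drift is identifiable, and the information about it is logarithmic in the sample size \citep{E72}. See \citet{TS15} and \citet{JP19} for related limits to demographic inference. Samples taken at several times separate the two rates, and are widely used to estimate effective population sizes \citep{NT81,W89,RF99,BYN08}, but we know of no sharp information bound for this problem. The closest asymptotic theory is that of \citet{MAGR26}, who take finitely many types and finitely many collection times, and let the sample sizes grow. In that regime each sampled state is estimated, to first order, from its own sample alone, and the parameters are not the object of inference. In high-frequency statistics, \citet{GJ01} and \citet{R11} obtained efficiency bounds at rate $n^{1/4}$ for a nondegenerate scalar diffusion observed with additive noise, and \citet{P86} showed that the filter of such a diffusion is nearly linear. Here the signal is infinite-dimensional and degenerate, and its atoms are constantly created and lost. These features determine the rates.

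Let $\Y$ be a Polish space and $P_0$ a nonatomic probability measure on it. Let $X$ be the stationary FV diffusion with resampling rate $c>0$, mutation rate $\mu>0$ and mutant distribution $P_0$ \citep{EK93}. Its projection on a partition with cells of $P_0$-mass $p_1,\dots,p_K$ is the Wright--Fisher diffusion with generator
\begin{equation}\label{generator}
\mathcal L=\frac c2\sum_{k,l}x_k(\delta_{kl}-x_l)\partial_k\partial_l+\mu\sum_k(p_k-x_k)\partial_k .
\end{equation}
Thus $1/c$ is the effective population size in the chosen time unit. The process is reversible with respect to the Dirichlet process with parameter $\alpha=\theta P_0$, where $\theta=2\mu/c$. The model of \citet{ALR23} is the case $c=1$.

Fix $T>0$. The sampling times $t_1<t_2<\cdots$ form a Poisson process of rate $n$ on $[0,T]$, independent of $X$. Given $X$ and these times, the observations $Y_j\sim X_{t_j}$ are independent. We write $\D_t$ for the data collected up to time $t$, $\D=\D_T$, and $\P_{c,\mu}$ for the law of the model.

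\subsection{Summary of results}

The first result concerns the signal. With $\kappa=\sqrt{cn}$, define the discounted empirical measures
\begin{equation}\label{discounted}
\nu_t^-=\sum_{t_j\le t}e^{-\kappa(t-t_j)}\delta_{Y_j},\qquad
\nu_t^+=\sum_{t_j>t}e^{-\kappa(t_j-t)}\delta_{Y_j},\qquad \nu_t=\nu_t^-+\nu_t^+ .
\end{equation}
For a partition $\A=(A_1,\dots,A_r)$ and a measure $\nu$, let $\nu(\A)=(\nu(A_1),\dots,\nu(A_r))$.

\begin{theorem}\label{thm:signal}
Let $t\in(0,T)$ and let $\A$ be a measurable partition of $\Y$ with $P_0(A_i)>0$ for all $i$. There is $\gamma>0$ such that
\[
\E\,\big\|\P(X_t(\A)\in\cdot\mid\D_t)-\Dir(\nu_t^-(\A))\big\|_{TV}
+\E\,\big\|\P(X_t(\A)\in\cdot\mid\D)-\Dir(\nu_t(\A))\big\|_{TV}=O(n^{-\gamma}).
\]
\end{theorem}

The masses of $\nu_t^-$ and $\nu_t$ are asymptotic to $\sqrt{n/c}$ and $2\sqrt{n/c}$. The whole past is therefore worth a sample of size $\sqrt{n/c}$ taken at time $t$, and smoothing halves the posterior variance. Discounting old counts is a familiar modelling device \citep{WH97}. The theorem shows that, with the right discount rate, it reproduces the exact FV posterior.

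The second and main result concerns the parameters. Put
\begin{equation}\label{information}
I_1=\frac{\theta T}{16}\sqrt{cn}\,\log n,\qquad I_2=\theta T\sqrt{cn/2}.
\end{equation}

\begin{theorem}\label{thm:parameters}
Fix $c,\mu>0$, and for $u\in\mathbb R^2$ let $\P^u$ be the law of $\D$ with parameters $ce^{u_1/\sqrt{I_1}}$ and $\mu e^{u_2/\sqrt{I_2}}$.
\begin{itemize}
\item[A.] There are statistics $\Delta=(\Delta_1,\Delta_2)$, converging in law under $\P_{c,\mu}$ to a standard normal vector, such that for every $u$
\[
\log\frac{\d\P^u}{\d\P^0}=u\cdot\Delta-\frac{|u|^2}{2}+o_\P(1).
\]
\item[B.] The explicit estimators $\hat c,\hat\mu$ in \eqref{estimators}, which use no knowledge of $c$, $\mu$ or $P_0$, satisfy
\[
\big(\sqrt{I_1}\log(\hat c/c),\ \sqrt{I_2}\log(\hat\mu/\mu)\big)=\Delta+o_\P(1).
\]
\end{itemize}
\end{theorem}

By the convolution and local asymptotic minimax theorems \citep[Chapter 8]{vdV98}, $1/I_1$ and $1/I_2$ are the smallest attainable asymptotic variances for $\log c$ and $\log\mu$, and $\hat c,\hat\mu$ are regular and efficient. The two informations have different sources. The number $I_2$ is asymptotically the number of distinct types observed. For $I_1$, every type with frequency well above $n^{-1/2}$ contributes $\sqrt{cn}/8$ per unit of time, whatever its frequency, and there are about $\frac\theta2\log n$ such types at each instant. Thus, to first order, all the information on the population size is carried by rare types. This first order is reached slowly, as the relative error in our approximation of the score is $(\log n)^{-1/4}$.

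The proofs avoid the mixture weights. We couple the signal with the ancestral lineages of the sample, of which there are about $\sqrt{2n/c}$ at any time. The coupled process has one martingale description forward in time and another backward in time, and together they form an almost linear system. Solving it gives Theorem \ref{thm:signal}. It also shows that the score for $c$ is essentially the squared discrepancy between the forward and the backward filter, summed over types. The types that are too rare for the linear approximation are controlled by a variational inequality.

\subsection{General notation and organisation of the paper}

Throughout, $n$ is large and
\[
L=\log n,\qquad \rho=\sqrt{n/c},\qquad \kappa=c\rho,\qquad h=\sqrt2\,\rho,\qquad w=L^2/\sqrt n,\qquad \eps=e^{-\sqrt L}.
\]
Note that $n=\kappa\rho=ch^2/2$, and that $L^C\eps^{\eta}\to0$ for all $C,\eta>0$. Constants $C$ may change from line to line and are uniform for $(c,\mu)$ in compact sets. A quantity is \emph{very small} if it is $O(n^{-a})$ for every $a$. We write $\|\cdot\|_p$ for the $L^p$ norm.

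We work with the data binned into a finite partition, with cells $k=1,\dots,K$ of masses $0<p_k\le1/n$. Thus $X=(X_k)$ has generator \eqref{generator}, $N_k$ is the point process of sampling times in cell $k$, and $\G_u$ is generated by $X$ and $N$ up to time $u$. No constant depends on the partition. For fixed $n$, we then refine it along a sequence that generates the Borel sets, separates points and has $\max_kp_k\to0$.

Our bounds pass to this limit by Fatou's lemma. Indeed, conditional laws converge weakly by martingale convergence, and total variation is weakly lower semicontinuous. Statistics that depend only on which observations coincide are eventually constant. Finally, the scores converge almost surely. To see this, note that given the sampling times the data consist of a partition of the individuals by type, whose probability is positive and smooth in $(c,\mu)$, together with independent $P_0$-distributed labels. The binned likelihood is a finite sum over compatible partitions, with a factor $p_k$ for each block, and the term of the true partition eventually dominates.

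Section \ref{sec:tools} constructs the ancestral process and derives the linear system. Sections \ref{sec:signal} and \ref{sec:parameters} treat the signal and the parameters respectively.

\section{Some tools on ancestral lineages}\label{sec:tools}

Let $\lambda_j=cj(j-1)/2+\mu j$, and let $\pi$ be the stationary law of the birth and death chain with birth rate $n$ and death rates $\lambda_j$. From $\pi_j/\pi_{j-1}=n/\lambda_j=h^2/\{j(j-1+\theta)\}$ one gets, for $H\sim\pi$,
\begin{equation}\label{tail}
\P(|H-h|\ge z)\le C\exp\Big\{-\frac{z^2}{C(h+z)}\Big\},\qquad \|H-h\|_p\le C_p\sqrt h .
\end{equation}

Given $(X,N)$, we define a right-continuous process $\mm_u\in\mathbb Z_+^K$, with total $H_u$, by running time from $T$ down to $0$. Take $H_T\sim\pi$ independently, and $\mm_T$ multinomial with parameters $(H_T,X_T)$. Going backward, $m_k$ increases by one at each point of $N_k$, and decreases by one at rate
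\[
d_k=\frac{c\,m_k(m_k-1)}{2X_k}+\frac{\mu p_km_k}{X_k}.
\]
A decrease is marked as a \emph{coalescence} or a \emph{mutation} according to which of the two terms produced it. The integral of $1/X_k$ diverges on approaching a zero of $X_k$, since otherwise $\log X_k$ would have a finite limit by It\^o's formula. Hence $m_k$ vanishes before $X_k$ does. We denote by $\gen$ the marked path of $\mm$, which includes $N$, and put $a_k=m_k-HX_k$.

This is the coalescent in a random background of \citet{KDH88} and \citet{BES04}. Statement B below is a counterpart of the immigration along immortal lineages of \citet{Ev93}.

\begin{lemma}\label{lem:joint}
\begin{itemize}
\item[A.] Given $\G_u$, the process $H$ on $[u,T]$, read backward, is the stationary birth and death chain, with coalescences at rate $cH(H-1)/2$ and mutations at rate $\mu H$. Given also this chain, $\mm_u$ is multinomial with parameters $(H_u,X_u)$. Given $\mm_u$, the part of $\gen$ after $u$ is independent of $\G_u$ and of the part of $\gen$ before $u$.
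\item[B.] In the filtration $\sigma(\gen)\vee\G_u$,
\[
\d X_k=\{ca_k+\mu(p_k-X_k)\}\d u+\d M_k,\qquad \d\langle M_k,M_l\rangle=cX_k(\delta_{kl}-X_l)\d u,
\]
where the $M_k$ are martingales.
\item[C.] If $\gen$ has $n_c$ coalescences and $n_\mu$ mutations, its density depends on $(c,\mu)$ only through the factor
$\pi_{H_T}\,c^{n_c}\mu^{n_\mu}\exp(-\int_0^T\lambda_{H_u}\d u)\,\E[X_0^{\mm}]\big|_{\mm=\mm_0}$.
\end{itemize}
Apart from stationarity, the same holds if $H_T$ is given any other law in place of $\pi$.
\end{lemma}

\begin{proof}
Given $X$, the part of $\gen$ on $[u,T]$ has density $q(\gen)X_T^{\mm_T}\prod X_k^{\pm1}\exp\{\int_u^T(\lambda_H-\sum_kd_k)\}$. The product has a factor $X_k$ at each sampling time and a factor $1/X_k$ at each other jump, and
\[
q(\gen)=\pi_{H_T}\binom{H_T}{\mm_T}e^{-n(T-u)-\int_u^T\lambda_H}\prod_{\text{samples}}n\prod_{\text{coal.}}\frac{c\,m_k(m_k-1)}2\prod_{\text{mut.}}\mu p_km_k .
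\]
Since $\mathcal Lx^{\mm}=(\sum_kd_k-\lambda_{|\mm|})x^{\mm}$, regrouping the powers of $X$ turns this density into
\begin{equation}\label{density}
q(\gen)\,X_u^{\mm_u}\prod_{[v,v')}\frac{X_{v'}^{\mm}}{X_v^{\mm}}\exp\Big\{-\int_v^{v'}\frac{\mathcal LX^{\mm}}{X^{\mm}}\Big\},
\end{equation}
where the product runs over the intervals on which $\mm$ is constant. Fix $\gen$ and condition on $X_v$. Each factor is then, as a function of $v'$, a bounded martingale with mean one. Girsanov's theorem gives B, because the additional drift of $X_k$ is $\sum_lcX_k(\delta_{kl}-X_l)m_l/X_l=ca_k$.

Integrating \eqref{density} over the future of $X$ leaves $q(\gen)X_u^{\mm_u}$. This gives C and the last claim in A. Next, $\binom{H_T}{\mm_T}/\binom{H_u}{\mm_u}$ is a product over jumps. A sampling time contributes $m_k/H$ evaluated before the jump, and every other jump contributes $H/m_k$ evaluated after it. Hence $q(\gen)X_u^{\mm_u}$ is the density of the following scheme. Generate the marked chain $H$, and draw $\mm_u$ from the multinomial law. Going forward, remove a uniformly chosen lineage at each sampling time, duplicate one at each coalescence, and add one with cell drawn from $(p_k)$ at each mutation. This proves A.
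\end{proof}

By A, we may view $\mm_u$ as the cell counts of an iid sample $y_1,\dots,y_H$ from $X_u$. Define
\begin{equation}\label{U}
U_k=\frac{c}{2X_k}\sum_{i\ne j}(\one_{y_i=k}-X_k)(\one_{y_j=k}-X_k)
=\frac{c}{2X_k}\big\{a_k^2-m_k(1-2X_k)-HX_k^2\big\}.
\end{equation}
Expanding the sum gives
\begin{equation}\label{rates}
d_k=U_k+c(H-1)a_k+\frac c2H(H-1)X_k+\frac{\mu p_km_k}{X_k}.
\end{equation}
At time $u$ we have $\E[U_k|\G_u]=0$. The $L^2$ bound and the triangle inequality give $\E[|U_k|\,|\G_u]\le Ch\min(1,hX_k)$.

We now localise to a window $[s,s+2w]\subset[0,T]$ and condition on $\G_s$. Let
\[
\Lambda=L+\sum_k\min(1,hX_k(s)).
\]
The sum is at most twice the conditional mean of the number of cells seen in a sample of Poisson$(h)$ size from $X_s$. By the P\'olya urn representation, $\|\Lambda\|_p\le C_pL$. For a $\G_s$-measurable $\zeta>0$ we use the following notation.
\begin{itemize}
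\item $Z=O_1(\zeta)$ if $\E[|Z|\,|\G_s]\le C\Lambda^C\zeta$.
\item $Z=O_*(\zeta)$ if $|Z|^p=O_1(\zeta^p)$ for every $p$.
\item $Z=o_*(\zeta)$ if $Z=O_*(\zeta)$ and $Z=O_1(\eps^\eta\zeta)$ for some $\eta>0$.
\end{itemize}
By H\"older's inequality, in the last case every conditional moment gains a power of $\eps$, and $o_*(\zeta)O_*(\zeta')=o_*(\zeta\zeta')$. All three classes are preserved by conditioning on a $\sigma$-field containing $\G_s$.

Let $A$ be a union of cells, $x=X_s(A)$ and $f=\one_A-x$. For a vector $z$ indexed by cells write $z^f=\sum_kf_kz_k$. Let $J_k$ count the coalescences and mutations in cell $k$, and put
\[
\xi_u=X_u^f=X_u(A)-x,\qquad b_u=m_u^f-h\xi_u=a_u^f+(H_u-h)\xi_u,\qquad \d B=\sum_kf_k(\d J_k-d_k\,\d u).
\]
Given $(X,N)$, the process $B$ is a martingale in reversed time. The Burkholder--Davis--Gundy (BDG) inequality applied to \eqref{generator} gives $\xi_u=O_*(\sqrt w)$ on the window, and $\xi_u=O_*(\sqrt{xw})$ if $x\ge w$.

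\begin{lemma}\label{lem:linear}
On the window,
\begin{equation}\label{system}
\d\xi=(cb+E)\d u+\d M^f,\qquad \d m^f=(chb+n\xi+E')\d u-\d N^f+\d B,
\end{equation}
with $E_u=O_*(1)$ and $E'_u=O_1(h)$. Consequently, for $t\in[s,s+w]$ in \eqref{plus} and $t=s+w$ in \eqref{minus},
\begin{align}
b_t+\rho\xi_t&=\int_t^{t+w}e^{-\kappa(u-t)}\{\d N^f-\d B+(h-\rho)\d M^f\}+O_1(1),\label{plus}\\
b_t-\rho\xi_t&=-\int_{t-w}^te^{-\kappa(t-u)}\{\d N^f-\d B+(h+\rho)\d M^f\}+O_1(1).\label{minus}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:joint}.B gives the first equation, with $E=-c(H-h)\xi+\mu\{P_0(A)-X_u(A)\}$. Since $\d m_k=\d J_k-\d N_k$, \eqref{rates} gives the second, with
\[
E'=U^f+c(H-1-h)a^f-ch(H-h)\xi+\Big\{\frac c2H(H-1)-n\Big\}\xi+\mu\sum_k\frac{f_kp_km_k}{X_k}.
\]
We have $H-h=O_*(\sqrt h)$, $a^f=O_*(\sqrt h)$ and $\xi=O_*(h^{-1/2})$. So $E=O_*(1)$, and the three middle terms of $E'$ are $O_*(h)$. The last term is $O_1(h)$ by Lemma \ref{lem:joint}.A. For the first, Jensen's inequality and $\E[X_k(u)|\G_s]\le X_k(s)+2\mu p_kw$ give $\E[\sum_k|U_k|\,|\G_s]\le Ch(\Lambda+hw)$.

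As $n=\kappa\rho$, it follows from \eqref{system} that
\[
\d(b\pm\rho\xi)=\pm\kappa(b\pm\rho\xi)\d u-\d N^f+\d B-(h\mp\rho)\d M^f+O_1(h)\d u .
\]
Solve the first equation from $t+w$ and the second from $t-w$. The errors integrate to $O_1(h/\kappa)=O_1(1)$, and the boundary terms carry the very small factor $e^{-\kappa w}$.
\end{proof}

\section{Inference on the signal}\label{sec:signal}

\subsection{Preliminary results}

To allow for an estimated discount rate, in this section the measures \eqref{discounted} are defined with any deterministic $\bar\kappa$ in place of $\kappa$ such that
\begin{equation}\label{tolerance}
|\bar\kappa/\kappa-1|\le n^{-1/6}.
\end{equation}
The partition into cells is taken finer than $\A$.

\begin{lemma}\label{lem:mean}
Let $t\le T-2w$, let $A$ be a union of cells, and put $Z=\nu_t^+(A)-X_t(A)\nu_t^+(\Y)$. Then $\|Z\|_1\le n^{1/4}L^C$ and
\[
\big\|\E[m_t(A)-H_tX_t(A)\mid\G_t,\D]-Z\big\|_1\le n^{1/12}L^C.
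\]
\end{lemma}

\begin{proof}
Use \eqref{plus} with $s=t$, so that $\xi_t=0$ and $b_t=m_t(A)-H_tX_t(A)$. The integral against $B$ is centred given $(X,N)$, and the one against $M^f$ is centred given $\sigma(\gen)\vee\G_t$. Both $\sigma$-fields contain $\G_t$ and $\D$. The conditional mean of $b_t$ is therefore $\int_t^{t+w}e^{-\kappa(u-t)}\d N^f+O_1(1)$.

For deterministic $|g|\le1$ on the window,
$\int g\,\d N^f=\int g(\d N^f-n\xi\d u)+n\int g\xi\,\d u=O_*(n^{1/4})$.
Now use $|e^{-\bar\kappa u}-e^{-\kappa u}|\le Cn^{-1/6}$, and note that the observations after $t+w$ make a very small contribution to $Z$.
\end{proof}

We also need the Cheeger inequality of \citet{KLS95} and \citet{B99}. If $\nu$ is a log-concave probability measure on a convex subset of a Euclidean space, with covariance matrix $\Sigma$, then for locally Lipschitz integrable $\varphi$
\begin{equation}\label{cheeger}
\int\Big|\varphi-\int\varphi\,\d\nu\Big|\d\nu\le C(\mathrm{tr}\,\Sigma)^{1/2}\int|\nabla\varphi|\,\d\nu .
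\end{equation}
This applies to $\Dir(\beta)$ when all $\beta_i\ge1$, and then $\mathrm{tr}\,\Sigma\le1/|\beta|$, where $|\beta|=\sum_i\beta_i$.

\subsection{Filtering and smoothing distributions}

\begin{proof}[Proof of Theorem \ref{thm:signal}]
We treat smoothing, for any $\bar\kappa$ as in \eqref{tolerance}. For filtering, omit all terms that refer to the future.

By reversibility we can construct a second ancestral process $\mm^-$, conditionally independent of $\mm$ given $(X,N)$, with the direction of time reversed. Past and future are independent given $X_t$. By Lemma \ref{lem:joint}.A, the likelihood of $X_t$ given $(\D,\mm_t,\mm^-_t)$ is thus proportional to $X_t^{\mm_t+\mm_t^-}$. Put $z=X_t(\A)$, $l=(\mm_t+\mm_t^-)(\A)$ and $\beta=\nu_t(\A)$. The posterior density of $z$ is then the average, given $\D$, of the densities $\Dir(\alpha(\A)+l)$. Let $\varphi$ be its ratio to the density of $\Dir(\beta)$.

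By Lemma \ref{lem:mean} and its time reversal,
\[
\E[l_i-|l|z_i\mid z,\D]=\beta_i-|\beta|z_i+W_i,\qquad \|W_i\|_1\le n^{1/12}L^C .
\]
We may differentiate the mixture term by term inside the simplex, because $|l|$ has all moments. In the direction $\ee_i-\ee_j$, the derivative of $\log\varphi$ is
\[
\frac{\alpha(A_i)+\E[l_i|z,\D]-\beta_i}{z_i}-\frac{\alpha(A_j)+\E[l_j|z,\D]-\beta_j}{z_j}
=\frac{\alpha(A_i)+W_i}{z_i}-\frac{\alpha(A_j)+W_j}{z_j}.
\]
Let $\eta=n^{-1/12}$. Take a cutoff $0\le\tau\le1$ with $|\nabla\tau|\le C/\eta$, equal to $1$ if $\min z_i\ge\eta$ and to $0$ if $\min z_i\le\eta/2$. On the event $\{|\beta|\ge\rho/2,\ \min\beta_i\ge1\}$, inequality \eqref{cheeger} applied to $\varphi\tau$ gives
\[
\int|\varphi-1|\,\d\Dir(\beta)\le2\,\P(\min z_i<\eta\mid\D)+\frac{C}{\eta\sqrt\rho}\Big(1+\sum_i\E[|W_i|\mid\D]\Big).
\]
Since $z\sim\Dir(\alpha(\A))$, the right side has mean at most $C\eta^{\min\alpha(A_i)}+n^{-1/12}L^C$.

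It remains to bound the probability of the complementary event. The mass $|\beta|$ is a Poisson functional with mean at least $\rho(1-o(1))$ and variance $O(\rho)$, so $\P(|\beta|<\rho/2)=O(1/\rho)$. By Lemma \ref{lem:mean}, $\|\beta_i-|\beta|z_i\|_1\le n^{1/4}L^C$. As $\eta\rho$ is of order $n^{5/12}$, Markov's inequality shows that $\{\beta_i<1,\ z_i\ge\eta,\ |\beta|\ge\rho/2\}$ has probability at most $n^{-1/6}L^C$.
\end{proof}

\section{Inference on the parameters}\label{sec:parameters}

\subsection{Preliminary results}

Let $S_1$ and $S_2$ be the scores of the data for $\log c$ and $\log\mu$, and let $R$ be the number of distinct values observed. The score for $\mu$ can be identified at once, while that for $c$ is a time integral of the statistics \eqref{U}.

\begin{lemma}\label{lem:score}
For all sufficiently fine partitions,
\[
\Big\|S_1-\E\Big[\int_0^T\sum_kU_k\,\d t\ \Big|\ \D\Big]\Big\|_2=O(\sqrt L),\qquad
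\|S_2-(R-\mu hT)\|_1=O(L),\qquad \|S_2\|_2=O(n^{1/4}).
\]
\end{lemma}

\begin{proof}
The score of $\D$ is the conditional mean of the score of $\gen$. The law of $\D$ does not depend on that of $H_T$, so we may hold the latter fixed when differentiating. By Lemma \ref{lem:joint}.C,
\[
S_1=\E\Big[n_c-\frac c2\int_0^TH(H-1)-Z_0\ \Big|\ \D\Big],\qquad S_2=\E\Big[n_\mu-\mu\int_0^TH+Z_0\ \Big|\ \D\Big].
\]
Here $Z_0$ is the score for $\log\theta$ of a P\'olya sequence of length $H_0$. It is a conditional mean of the centred number of draws from $P_0$ in the urn, so $\E Z_0^2=O(L)$. Given $(X,N)$, we may replace $n_c$ by its compensator $\int\sum_kc\,m_k(m_k-1)/(2X_k)$. This gives the first claim, by \eqref{rates} and $\sum_ka_k=0$. By Lemma \ref{lem:joint}.A, $n_\mu-\mu\int H$ is a martingale in reversed time with variance $\mu T\,\E H$, which gives the third.

For the second claim, the martingale of the chain $H$ shows that $\|\int_0^T(\lambda_H-n)\|_2=O(\sqrt n)$. Since
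$\lambda_H-n=ch(H-h)+\frac c2(H-h)^2+(\mu-\frac c2)H$,
we get $\|\int_0^T(H-h)\|_1=O(1)$. Let $R_0$ and $R_T$ be the numbers of cells occupied by $\mm_0$ and $\mm_T$. Both have mean $O(L)$. As the partition is refined, with probability tending to one each mutation in the forward scheme of Lemma \ref{lem:joint} falls in a new cell. In that case $R\le n_\mu+R_0\le R+R_T$. Hence $\|n_\mu-R\|_1=O(L)$ for fine partitions.
\end{proof}

The next bound shows that each type of frequency above $1/h$ contributes at most $O(\sqrt n)$ to the information, and that all the rarer types together contribute no more. The first step of the proof is the resolvent method of \citet{KV86}; see also \citet[Chapter 2]{KLO12}.

\begin{lemma}\label{lem:variance}
Let $\gamma:[0,1]\to[0,1]$ be measurable and equal to $1$ on $[0,1/h]$. Then
\[
\E\Big(\int_0^T\sum_k\gamma(X_k)U_k\,\d t\Big)^2\le C\sqrt n\,\Big(1+\E\sum_k\gamma(X_k)\one_{X_k>1/h}\Big).
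\]
\end{lemma}

\begin{proof}
By reversibility of $X$ and Lemma \ref{lem:joint}.A, $Z_u=(X_{T-u},\mm_{T-u})$ is a stationary Markov process. Let $\mathsf A$ be its generator on $L^2$. For $g=g(X,\mm)$ in $L^2$, omit $X$ from the notation and set
\[
\mathcal E(g)=\E\sum_k\Big[nX_k\{g(\mm+\ee_k)-g(\mm)\}^2+d_k\{g(\mm-\ee_k)-g(\mm)\}^2\Big].
\]
We claim that, for $F\in L^2$,
\begin{equation}\label{KV}
|\langle F,g\rangle|^2\le\Theta\,\mathcal E(g)\ \text{ for all }g\quad\Longrightarrow\quad
\E\Big(\int_0^TF(Z_u)\d u\Big)^2\le40\,T\Theta .
\end{equation}
Take $g=(T^{-1}-\mathsf A)^{-1}F$. Then
\[
2\langle F,g\rangle-2\|g\|_2^2/T=-2\langle g,\mathsf Ag\rangle=\lim_{u\downarrow0}u^{-1}\E\{g(Z_u)-g(Z_0)\}^2\ge\mathcal E(g).
\]
The inequality follows from Fatou's lemma on keeping only the paths on which $\mm$ jumps exactly once. Here we use that, for each fixed $\mm$, $g(X_{T-u},\mm)\to g(X_T,\mm)$ in probability, because $X$ is stationary and continuous. Hence $\langle F,g\rangle\le2\Theta$ and $\|g\|_2^2\le2T\Theta$. The martingale $g(Z_T)-g(Z_0)+\int_0^T(F-g/T)$ has variance $-2T\langle g,\mathsf Ag\rangle\le4T\Theta$. So $\|\int_0^TF\|_2\le(2+3\sqrt2)\sqrt{T\Theta}$, which proves \eqref{KV}.

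First let $F=\sum_k\gamma_kU_k$, with $\gamma_k=\gamma(X_k)\one_{X_k>1/h}$. Given $(X,H)$, this is a degenerate $U$-statistic. It has mean zero and
\[
\Var(F|X,H)=\frac{c^2}2H(H-1)\Big\{\sum_k\gamma_k^2(1-2X_k)+\Big(\sum_k\gamma_kX_k\Big)^2\Big\}\le c\lambda_H\Big(1+\sum_k\gamma_k\Big).
\]
By the Efron--Stein inequality, $\Var(g|X,H=j)$ is at most $j$ times the mean squared increment of $g$ when one draw from $X$ is added to $j-1$ draws. Since $\lambda_j\pi_j=n\pi_{j-1}$, this gives $\E[\lambda_H\Var(g|X,H)/H]\le\mathcal E(g)$, where the term $H=0$ is omitted. By the Cauchy--Schwarz inequality, \eqref{KV} applies with $\Theta=c\,\E H\,(1+\E\sum_k\gamma_k)$.

Now let $F=\sum_{k\in\mathcal T}U_k$, with $\mathcal T=\{k:X_k\le1/h\}$. Given $X$ and $H=j$, let $\mm^\circ$ be the counts of $j-2$ draws from $X$, and let $y,y',y''$ be three further draws. Abbreviate $g(\mm^\circ+\ee_y+\ee_{y'})$ to $g_{yy'}$, and similarly for other subscripts. By \eqref{U},
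\[
\E[Fg|X,H=j]=\frac c2j(j-1)\,\E\Big[\one_{y\in\mathcal T}\big\{(g_{yy}-g_y)-(g_{yy'}-g_y)-(g_{y'y}-g_{y'})+(g_{y'y''}-g_{y'})\big\}\,\Big|\,X\Big].
\]
Average the square of each of the four increments with the weights $\frac c2j(j-1)\pi_j$. For the first we get the part of $\mathcal E(g)$ due to coalescences. For each of the others we get at most the part due to births, as the weights are bounded by $n\pi_{j-1}$. Hence \eqref{KV} applies with $\Theta=16n\,\E\sum_{k\in\mathcal T}X_k$.

Finally, the mass of a size-biased cell is a mixture of the laws $\mathrm{Beta}(1+\theta p_k,\theta-\theta p_k)$, whose densities are uniformly bounded on $(0,1/2]$. Thus $\E\sum_{k\in\mathcal T}X_k\le C/h$, and $\Theta=O(\sqrt n)$.
\end{proof}

The same bound on the size-biased density gives, for $0<x<x'\le1$,
\begin{equation}\label{count}
\E\,\#\{k:x\le X_k\le x'\}\le C\{1+\log(x'/x)\}.
\end{equation}

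\subsection{Approximation of the score}

We single out the types with frequency between $x_-=1/(\eps\sqrt n)$ and $x_+=\eps$, by means of
\[
\chi(x)=\min\{1,\log^+(x/x_-),\log^+(x_+/x)\},\qquad \omega(x)=\chi(x)/x,\qquad\omega(0)=0.
\]
For $\bar\kappa>0$ define
\[
\bar\psi(u)=\tfrac12\,\mathrm{sgn}(u)e^{-\bar\kappa|u|}\one_{|u|\le w},\qquad \Psi(u)=\int_u^w\bar\psi,\qquad v=n^2\int_{-w}^w\Psi^2 ,
\]
and write $\psi$ for $\bar\psi$ when $\bar\kappa=\kappa$. If $\bar\kappa$ is of order $\sqrt n$, then $v=n^2/(4\bar\kappa^3)$ up to a very small error. For each observed value (or cell) $k$ and each $t\in[2w,T-w]$, put $n_k=N_k(t-w,t+w]$ and
\[
\hat x_k=\frac{N_k(t-2w,t-w]}{nw},\qquad
Q_k=\sum_{i\ne j:\,Y_i=Y_j=k}\bar\psi(t_i-t)\bar\psi(t_j-t),\qquad
\zeta_k=\frac{n_k}{2nw}-\frac{n_k(n_k-1)}{(2nw)^2}.
\]
The statistics that drive the inference on $c$ are
\begin{equation}\label{QV}
Q=\int_{2w}^{T-w}\sum_k\omega(\hat x_k)Q_k\,\d t,\qquad V=v\int_{2w}^{T-w}\sum_k\omega(\hat x_k)\zeta_k\,\d t .
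\end{equation}
Up to a correction for ties, $4Q_k$ is the square of $\nu_t^+(\{k\})-\nu_t^-(\{k\})$, truncated to the window. In this sense $Q$ is a version for counts of the pre-averaged variation of \citet{JLMPV09}.

The key step is to compute the conditional mean of $U_k$. Let $\F_t$ be generated by $\G_{t-w}$, $\D_{t+w}$ and $\mm_{t+w}$.

\begin{lemma}\label{lem:key}
Let $s=t-w$, suppose that $x=X_k(s)\in[x_-/2,2x_+]$, and put $\sigma^2=\rho x$ and $\widetilde U_k=2X_k(t)U_k(t)/c$. Then $\widetilde U_k=O_*(\sigma^2)$ and $\zeta_k=x+o_*(x)$. For every $\bar\kappa$, $Q_k-cv\zeta_k=O_*(\sigma^2)$. Under \eqref{tolerance},
\[
\E[\widetilde U_k\mid\F_t]=Q_k-cv\zeta_k+o_*(\sigma^2).
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:linear} with $A=\{k\}$. Note that $x\le2\eps$ and $\sigma^{-2}\le C\eps$. On the window, $h\xi$, $a_k$, $b$, $m^f$ and $m_k-hx$ are all $O_*(\sigma)$, and $b-a_k=O_*(1)$. By \eqref{U},
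\begin{equation}\label{Ub}
\widetilde U_k=b_t^2-hx+o_*(\sigma^2).
\end{equation}
For deterministic $|g|\le1$ on the window, the BDG inequality gives
\begin{equation}\label{sizes}
\int g\,\d N^f,\quad h\int g\,\d M^f,\quad \int g\,\d B\ =\ O_*(\sigma).
\end{equation}
For $B$, the quadratic variation is at most $J_k+x^2\sum_lJ_l$ over the window. This is $O_*(\sigma^2)$, because the increment of $J_l$ is at most that of $N_l$ plus $m_l(t+w)$.

We derive three representations of $b_t$. Averaging \eqref{plus} and \eqref{minus} gives
\begin{equation}\label{rep1}
b_t=D+Z_1+Z_2+o_*(\sigma),
\end{equation}
where
\[
D=\int\psi(u-t)\d N^f,\qquad Z_1=\int\psi(u-t)\{h-\rho\,\mathrm{sgn}(u-t)\}\d M^f,\qquad Z_2=-\int\psi(u-t)\d B .
\]
Next insert $b=m^f-h\xi$ in \eqref{system}. Solving the first equation for $\xi$ from time $s$, and the second for $m^f$ from time $t+w$, we get
\begin{align}
b_t&=\Gamma_1-h\int_s^te^{-ch(t-u)}\d M^f+o_*(\sigma),&\Gamma_1&=m_t^f-ch\int_s^te^{-ch(t-u)}m_u^f\,\d u,\label{rep2}\\
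b_t&=\Gamma_2-\int_t^{t+w}e^{-ch(u-t)}\d B+o_*(\sigma),&\Gamma_2&=\int_t^{t+w}e^{-ch(u-t)}(\d N^f+n\xi\,\d u)-h\xi_t .\label{rep3}
\end{align}
In all three cases the remainder is $O_1(1)$ by Lemma \ref{lem:linear}. It is also $O_*(\sigma)$, since every other term is. Hence it is $o_*(\sigma)$, as stated.

The variable $Z_1$ is centred given $\sigma(\gen)\vee\G_s$, with respect to which $\Gamma_1$ is measurable. The variable $Z_2$ is centred given $(X,N,\mm_{t+w})$, with respect to which $\Gamma_2$ is measurable. Both $\sigma$-fields contain $\F_t$, and $D$ is $\F_t$-measurable. So \eqref{rep1} gives $\E[b_tD|\F_t]=D^2+o_*(\sigma^2)$. By \eqref{rep2} and $\d\langle M^f\rangle=cX_k(1-X_k)\d u$,
\[
\E[b_tZ_1|\F_t]=\frac{h(h+\rho)}2\cdot\frac{cx}{\kappa+ch}+o_*(\sigma^2)=\frac{hx}2+o_*(\sigma^2).
\]
The rate of the predictable variation of $B$ is $\sum_lf_l^2d_l$, which by \eqref{rates} equals $nx+O_1(\eps^{1/2}nx)$. So by \eqref{rep3} and $h^2=2\rho^2$,
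\[
\E[b_tZ_2|\F_t]=\frac12\cdot\frac{nx}{\kappa+ch}+o_*(\sigma^2)=\frac{(h-\rho)x}2+o_*(\sigma^2).
\]
Multiplying \eqref{rep1} by $b_t$ and using \eqref{Ub}, we conclude that
\[
\E[\widetilde U_k|\F_t]=D^2-\rho x/2+o_*(\sigma^2).
\]

On the other side, $Q_k=(\int\bar\psi\,\d N_k)^2-\int\bar\psi^2\d N_k$, with the kernels centred at $t$. As $\bar\psi$ is odd, $\int\bar\psi\,\d N_k=\int\bar\psi\,\d N^f+O_*(\sigma\sqrt x)$. Also $n_k=2nwx+O_*(\sigma)$ and $v\le2n^2w^3$. With \eqref{sizes}, this gives the stated bounds for $\zeta_k$ and for general $\bar\kappa$. Under \eqref{tolerance} we have $|\bar\psi-\psi|\le Cn^{-1/6}$, so that $\int\bar\psi\,\d N_k=D+o_*(\sigma)$. Finally, $\int\bar\psi^2\d N_k$ and $cv\zeta_k$ both equal $\rho x/4+o_*(\sigma^2)$.
\end{proof}

To sum these approximations over time we must show that their errors do not accumulate.

\begin{proposition}\label{prop:score}
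In the model with unbinned data, under \eqref{tolerance},
\[
\Big\|S_1-\frac c2(Q-cV)\Big\|_2=O(n^{1/4}L^{1/4}),\qquad \|S_1\|_2=O(n^{1/4}L^{1/2}).
\]
For every deterministic $\bar\kappa>0$, we have $\|Q-cV\|_2\le n^{1/4}L^C$ and $\|V/v-\theta TL/2\|_1=O(\sqrt L)$.
\end{proposition}

\begin{proof}
We work with binned data, and put
\[
U_t^\chi=\sum_k\chi(X_k(t))U_k(t)=\frac c2\sum_k\omega(X_k(t))\widetilde U_k,\qquad q_t=\frac c2\sum_k\omega(\hat x_k)(Q_k-cv\zeta_k).
\]
The bound on $\|S_1\|_2$ follows from Lemma \ref{lem:score}, Lemma \ref{lem:variance} with $\gamma=1$, and \eqref{count}. For $\gamma=1-\chi$, the expectation in Lemma \ref{lem:variance} is $O(\sqrt L)$ by \eqref{count}. Moreover $\|U^\chi_t\|_2\le Ch\sqrt L$, so the times outside $[2w,T-w]$ contribute at most $L^C$. By the last claim of Lemma \ref{lem:joint}.A, $\E[U_t^\chi|\F_t\vee\D]=\E[U_t^\chi|\F_t]$. Therefore
\begin{equation}\label{reduction}
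\Big\|S_1-\frac c2(Q-cV)\Big\|_2\le\Big\|\int_{2w}^{T-w}\varrho_t\,\d t\Big\|_2+O(n^{1/4}L^{1/4}),\qquad \varrho_t=\E[U_t^\chi|\F_t]-q_t .
\end{equation}

\emph{Step 1: size of $\varrho_t$.} Let $s=t-w$. Consider a union of cells $A$ chosen from $X_s$, and put $y=\max\{X_s(A),x_-/2\}$. By the exponential martingale inequality, used in both directions of time,
\[
\P\Big(\sup_{|u-s|\le w}|X_u(A)-X_s(A)|>\eps^{1/4}y\ \Big|\ X_s\Big)\le C\exp\{-\eps^{1/2}y/(Cw)\},
\]
which is very small. By Chernoff's bound for Poisson variables, $\sum_{k\in A}\hat x_k$ is also within $2\eps^{1/4}y$ of $X_s(A)$, outside an event of very small probability.

Apply this to each cell with $X_k(s)\ge x_-/2$. Pack the other cells into $O(1/x_-)$ groups of mass at most $x_-/2$, and apply it to each group. Let $\mathcal J=\{k:x_-/2\le X_k(s)\le2x_+\}$, so that $|\mathcal J|\le\Lambda$. Outside an event of very small probability, $\omega(X_k(t))=\omega(\hat x_k)=0$ for $k\notin\mathcal J$, while for $k\in\mathcal J$ both weights are within $C\eps^{1/4}/X_k(s)$ of $\omega(X_k(s))$. The exceptional event has a very small effect, since all moments of the sums involved are bounded by powers of $n$. Lemma \ref{lem:key} now gives, for some $\eta>0$,
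\begin{equation}\label{small}
\|\varrho_t\|_2\le\sqrt n\,L^C\eps^\eta,\qquad \|\varrho_t\|_4\le\sqrt n\,L^C,\qquad \|q_t\|_2\le\sqrt n\,L^C.
\end{equation}
The last bound holds for every $\bar\kappa$.

\emph{Step 2: centring.} Fix any cell $k$, and put $x=X_k(s)$ and $x'=x+1/n$. Expectations in the next few lines are conditional on $\G_s$. From \eqref{generator} and $p_k\le1/n$, on the window,
\[
\E X_k(u)=x+O(wx'),\qquad\E(X_k(u)-x)^2=O(wx').
\]
Integration by parts gives $\E Q_k=n^2\,\E(\int\Psi(u-t)\d X_k)^2$, where $|\Psi|\le w$. The martingale part of $X_k$ contributes $cv\{x(1-x)+O(wx')\}$. The square of the drift part contributes $O(n^2w^4x')$. So does the cross term, since the drift with $X_k$ frozen at $x$ is orthogonal to the martingale part. Furthermore, $\E\zeta_k=\E[\bar X(1-\bar X)]=x(1-x)+O(wx')$, where $\bar X$ is the average of $X_k$ over the window. Hence $\E[Q_k-cv\zeta_k]=O(L^8x')$. The weights $\omega(\hat x_k)$ are $\G_s$-measurable, so by Step 1, for every $\bar\kappa$,
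\begin{equation}\label{bias}
\|\E[q_t|\G_{t-w}]\|_2\le L^C .
\end{equation}
Since $\E[U^\chi_t|\G_{t-w}]=0$, replacing $\varrho_t$ by $\tilde\varrho_t=\varrho_t-\E[\varrho_t|\G_{t-w}]$ in \eqref{reduction} costs at most $L^C$.

\emph{Step 3: decorrelation.} Let $t'\ge t+3w$ and $s'=t'-w$. We can write $\tilde\varrho_t=\Phi(\mm_{t+w})$, where the function $\Phi$ is $\G_{t+w}$-measurable. Generate the decreases of $m_k$ from a Poisson measure on $[0,T]\times\mathbb R_+$, independent of $(X,N)$, by accepting the points below the rate $d_k$. Let $\mm^*$ be driven backward by the same points, starting from zero at time $s'$. Then $\mm^*\le\mm$, because $d_k$ increases with $m_k$.

By Lemma \ref{lem:joint}, the total $H^*$ of $\mm^*$ is the same birth and death chain started from zero. So $\phi(r)=\E[H_{s'-r}-H^*_{s'-r}]$ satisfies
\[
\phi'=-\E[\lambda_H-\lambda_{H^*}]\le-\frac c2\,\E[(H-1)(H-H^*)]\le-\frac c2\Big(\frac h2-1\Big)\big(\phi-\E[H;H<h/2]\big).
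\]
By \eqref{tail}, $\phi(r)$ is very small for $r\ge w$. Hence so is $\P(\mm_{t+w}\ne\mm^*_{t+w})$.

Let $\Phi^*$ be $\Phi(\mm^*_{t+w})$ truncated at $\pm n^4$. By \eqref{small}, $\|\tilde\varrho_t-\Phi^*\|_2=O(n^{-2})$. Now $\Phi^*$ is a function of $\G_{s'}$ and of the Poisson points before $s'$. These points are independent of $(X,N,\mm_{t'+w})$, which determines $\tilde\varrho_{t'}$, and $\E[\tilde\varrho_{t'}|\G_{s'}]=0$. Thus $\E[\Phi^*\tilde\varrho_{t'}]=0$, and $\E[\tilde\varrho_t\tilde\varrho_{t'}]=O(1/n)$. It follows that
\[
\E\Big(\int\tilde\varrho_t\,\d t\Big)^2\le6wT\sup_t\|\varrho_t\|_2^2+O(1/n)\le\sqrt n\,L^C\eps^{2\eta}=o(\sqrt n).
\]
With \eqref{reduction}, this proves the first claim.

\emph{Step 4: the remaining bounds.} The variable $q_t$ is $\G_{t+w}$-measurable, so the variables $q_t-\E[q_t|\G_{t-w}]$ are orthogonal at lags above $2w$. The bound on $\|Q-cV\|_2$ follows from \eqref{small} and \eqref{bias}.

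By Step 1 and Lemma \ref{lem:key}, $\|\sum_k\omega(\hat x_k)\zeta_k-\sum_k\chi(X_k(s))\|_1\to0$. As the partition is refined, $\sum_k\chi(X_k(s))$ converges boundedly to the sum of $\chi$ over the atoms of $X_s$. The Poisson--Dirichlet law has correlation functions $\theta(1-x)^{\theta-1}/x$ and $\theta^2(1-x-y)^{\theta-1}/(xy)$. Since $\log(x_+/x_-)=L/2-2\sqrt L$, the limit has mean $\theta L/2+O(\sqrt L)$ and variance $O(L)$. Integrating over $t$ gives the bound on $V$.
\end{proof}

In particular, under \eqref{tolerance},
\begin{equation}\label{LLN}
\frac{c^2V}{2I_1}\to1\quad\text{in }L^1,
\end{equation}
because $\frac{c^2}2\cdot\frac{n^2}{4\kappa^3}\cdot\frac{\theta TL}2=I_1$.

\subsection{Local asymptotic normality and efficient estimators}

Proposition \ref{prop:score} holds uniformly in the parameters. This suffices for local asymptotic normality, and no separate central limit theorem is needed.

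\begin{proof}[Proof of Theorem \ref{thm:parameters}.A]
Define $Q$ and $V$ with $\bar\kappa=\sqrt{cn}$ at the fixed value $c$, and put
\[
\Delta_1=\frac{c(Q-cV)}{2\sqrt{I_1}},\qquad \Delta_2=\frac{R-I_2}{\sqrt{I_2}}.
\]
Note that $I_2=\mu hT$. Fix $u$ and $\tau\in[0,1]$, and let $(c',\mu')$ be the parameters of $\P^{\tau u}$. Condition \eqref{tolerance} holds at $c'$. All remainders below tend to zero in $L^1(\P^{\tau u})$, uniformly in $\tau$. By Proposition \ref{prop:score} and \eqref{LLN},
\[
\frac{S_1(c',\mu')}{\sqrt{I_1}}=\frac{c'}c\Delta_1-\frac{c'(c'-c)V}{2\sqrt{I_1}}+o(1)=\frac{c'}c\Delta_1-\tau u_1+o(1).
\]
By Lemma \ref{lem:score} and $I_2/I_1\to0$,
\[
\frac{S_2(c',\mu')}{\sqrt{I_2}}=\frac{R-\mu'T\sqrt{2n/c'}}{\sqrt{I_2}}+o(1)=\Delta_2-\tau u_2+o(1).
\]
The two left sides are bounded in $L^2$. So $\Delta$ is bounded in $L^1(\P^{\tau u})$, and the factor $c'/c$ may be dropped.

Let $p_\tau$ be the density of $\P^{\tau u}$, and put $g_\tau=p_\tau\exp(-\tau u\cdot\Delta+\tau^2|u|^2/2)$. We have shown that
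\[
\partial_\tau\log g_\tau=\partial_\tau\log p_\tau-u\cdot\Delta+\tau|u|^2=o(1).
\]
On $\{|\Delta|\le a\}$ the ratio $g_\tau/p_\tau$ is bounded. Integrating over $\tau$, we get for every $a$
\begin{equation}\label{L1}
\int_{|\Delta|\le a}\big|p_1e^{-u\cdot\Delta+|u|^2/2}-p_0\big|\to0 .
\end{equation}
As $\Delta$ is tight under $\P^0$, this is the asserted expansion. It also follows from \eqref{L1} that
\[
\E^0\big[e^{u\cdot\Delta-|u|^2/2};|\Delta|\le a\big]-\P^u(|\Delta|\le a)\to0,
\]
and the last probability is at least $1-C/a$. Letting $a\to\infty$, we see that every weak limit of $\Delta$ under $\P^0$ has moment generating function $e^{|u|^2/2}$.
\end{proof}

The estimators are defined in two steps. Let $\tilde c=Q/V$, computed with $\bar\kappa=\sqrt n$. Let $\hat\kappa/\sqrt n$ be $\sqrt{\tilde c}$ rounded up to a multiple of $n^{-1/5}$. Then set
\begin{equation}\label{estimators}
\hat c=\frac QV\bigg|_{\bar\kappa=\hat\kappa},\qquad \hat\mu=\frac RT\sqrt{\frac{\hat c}{2n}} .
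\end{equation}
A ratio that is undefined or not positive is replaced by $1$. For each type, the integrands in \eqref{QV} are combinations of a fixed number of exponentials, whose coefficients change at four time points per observation. Running sums therefore give $\hat c$ and $\hat\mu$ in a number of operations linear in the sample size.

\begin{proof}[Proof of Theorem \ref{thm:parameters}.B]
By the last two bounds in Proposition \ref{prop:score}, $\tilde c-c=O_\P(n^{-1/4}L^C)$. So with probability tending to one, $\hat\kappa$ takes one of at most three deterministic values, each satisfying \eqref{tolerance}. For each of them, Proposition \ref{prop:score} and \eqref{LLN} give
\[
\sqrt{I_1}\Big(\frac Q{cV}-1\Big)=\frac{c(Q-cV)}{2\sqrt{I_1}}\cdot\frac{2I_1}{c^2V}=\frac{S_1}{\sqrt{I_1}}+o_\P(1)=\Delta_1+o_\P(1).
\]
This proves the claim for $\hat c$. Finally, $\log(\hat\mu/\mu)=\log(R/I_2)+\frac12\log(\hat c/c)$, and the last term is $o_\P(1/\sqrt{I_2})$.
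\end{proof}

Theorem \ref{thm:signal} was proved for every $\bar\kappa$ satisfying \eqref{tolerance}. By the same argument, its total variation distances still tend to zero when $\hat\kappa$ is used in \eqref{discounted}. The exact filtering and smoothing distributions are thus approximated in linear time, without knowledge of the parameters. We close with two remarks on the scope of the results.

\begin{remark}
Suppose that the population is subject to bounded selection, and that its initial law is absolutely continuous with respect to the Dirichlet process with parameter $\alpha$. By Dawson's Girsanov theorem \citep[Section 3]{EK93}, the law of $X$ on $[0,T]$ has a density with respect to the neutral stationary law, and this density does not depend on $n$. Bounds in probability are therefore preserved, and $\hat c,\hat\mu$ keep the rates $\sqrt{I_1},\sqrt{I_2}$.
\end{remark}

\begin{remark}
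For the mutation rate, no other design does better. Take any deterministic choice of at most $nT$ sampling times in $[0,T]$, and let $H$ count the unmutated ancestral lineages of the sample. The density of the genealogy depends on $\mu$ through $\mu^R\exp(-\mu\int H)$. So the Fisher information of the data for $\log\mu$ is at most $\E R\le\mu\,\E\int_0^TH+O(L)$. There are fewer than $nT$ coalescences, whence $\frac c2\,\E\int_0^TH(H-1)\le nT$. By Jensen's inequality, $\E\int_0^TH\le T(h+1)$. The information is therefore at most $I_2+O(L)$. We do not prove the analogous statement for $c$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem[Ascolani et al.(2024)]{ADR24}
Ascolani, F., Damato, S. and Ruggiero, M. (2024). An R package for nonparametric inference on dynamic populations with infinitely many types. arXiv:2409.15539.

\bibitem[Ascolani et al.(2023)]{ALR23}
Ascolani, F., Lijoi, A. and Ruggiero, M. (2023). Smoothing distributions for conditional Fleming--Viot and Dawson--Watanabe diffusions. \emph{Bernoulli} \textbf{29}, 1410--1434. arXiv:2204.12738.

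\bibitem[Barton et al.(2004)]{BES04}
Barton, N.H., Etheridge, A.M. and Sturm, A.K. (2004). Coalescence in a random background. \emph{Ann. Appl. Probab.} \textbf{14}, 754--785.

\bibitem[Bobkov(1999)]{B99}
Bobkov, S.G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} \textbf{27}, 1903--1921.

\bibitem[Bollback et al.(2008)]{BYN08}
Bollback, J.P., York, T.L. and Nielsen, R. (2008). Estimation of $2N_es$ from temporal allele frequency data. \emph{Genetics} \textbf{179}, 497--502.

\bibitem[Ethier and Kurtz(1993)]{EK93}
Ethier, S.N. and Kurtz, T.G. (1993). Fleming--Viot processes in population genetics. \emph{SIAM J. Control Optim.} \textbf{31}, 345--386.

\bibitem[Evans(1993)]{Ev93}
Evans, S.N. (1993). Two representations of a conditioned superprocess. \emph{Proc. Roy. Soc. Edinburgh A} \textbf{123}, 959--971.

\bibitem[Ewens(1972)]{E72}
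Ewens, W.J. (1972). The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} \textbf{3}, 87--112.

\bibitem[Gloter and Jacod(2001)]{GJ01}
Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} \textbf{5}, 225--242.

\bibitem[Jacod et al.(2009)]{JLMPV09}
Jacod, J., Li, Y., Mykland, P.A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.} \textbf{119}, 2249--2276.

\bibitem[Johndrow and Palacios(2019)]{JP19}
Johndrow, J.E. and Palacios, J.A. (2019). Exact limits of inference in coalescent models. \emph{Theor. Popul. Biol.} \textbf{125}, 75--93.

\bibitem[Kannan et al.(1995)]{KLS95}
Kannan, R., Lov\'asz, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} \textbf{13}, 541--559.

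\bibitem[Kaplan et al.(1988)]{KDH88}
Kaplan, N.L., Darden, T. and Hudson, R.R. (1988). The coalescent process in models with selection. \emph{Genetics} \textbf{120}, 819--829.

\bibitem[Kipnis and Varadhan(1986)]{KV86}
Kipnis, C. and Varadhan, S.R.S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} \textbf{104}, 1--19.

\bibitem[Komorowski et al.(2012)]{KLO12}
Komorowski, T., Landim, C. and Olla, S. (2012). \emph{Fluctuations in Markov Processes}. Springer.

\bibitem[Malgieri et al.(2026)]{MAGR26}
Malgieri, L.M., Ascolani, F., Giordano, M. and Ruggiero, M. (2026). Asymptotics and finite-sample bounds for prediction and smoothing in Wright--Fisher hidden Markov models. arXiv:2609.22444.

\bibitem[Nei and Tajima(1981)]{NT81}
Nei, M. and Tajima, F. (1981). Genetic drift and estimation of effective population size. \emph{Genetics} \textbf{98}, 625--640.

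\bibitem[Papaspiliopoulos et al.(2016)]{PRS16}
Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2016). Conjugacy properties of time-evolving Dirichlet and gamma random measures. \emph{Electron. J. Stat.} \textbf{10}, 3452--3489.

\bibitem[Picard(1986)]{P86}
Picard, J. (1986). Nonlinear filtering of one-dimensional diffusions in the case of a high signal-to-noise ratio. \emph{SIAM J. Appl. Math.} \textbf{46}, 1098--1125.

\bibitem[Rei{\ss}(2011)]{R11}
Rei{\ss}, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} \textbf{39}, 772--802.

\bibitem[Rodrigo and Felsenstein(1999)]{RF99}
Rodrigo, A.G. and Felsenstein, J. (1999). Coalescent approaches to HIV population genetics. In \emph{The Evolution of HIV}. Johns Hopkins University Press.

\bibitem[Terhorst and Song(2015)]{TS15}
Terhorst, J. and Song, Y.S. (2015). Fundamental limits on the accuracy of demographic inference based on the sample frequency spectrum. \emph{Proc. Natl. Acad. Sci. USA} \textbf{112}, 7677--7682.

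\bibitem[van der Vaart(1998)]{vdV98}
van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Waples(1989)]{W89}
Waples, R.S. (1989). A generalized approach for estimating effective population size from temporal changes in allele frequency. \emph{Genetics} \textbf{121}, 379--391.

\bibitem[West and Harrison(1997)]{WH97}
West, M. and Harrison, J. (1997). \emph{Bayesian Forecasting and Dynamic Models}, 2nd ed. Springer.

\end{thebibliography}
\end{document}
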